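\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\fg{\mathfrak g}\def\fe{\mathfrak e}\def\ff{\mathfrak f}
\def\fh{\mathfrak h}\def\fr{\mathfrak r}\def\ft{\mathfrak t}
\def\fs{\mathfrak s}\def\fk{\mathfrak k}\def\fc{\mathfrak c}
\def\fz{\mathfrak z}\def\fm{\mathfrak m}\def\fb{\mathfrak b}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}\def\fgl{\mathfrak{gl}}
\def\a{\alpha}\def\b{\beta}\def\o{\omega}
\newcommand\rem{\medskip\noindent{\em Remark}.\hspace{2mm}}
\newcommand\exam{\medskip\noindent{\sl Example}.\hspace{2mm}}

\begin{document}
\title{Series of nilpotent orbits from root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg, Manivel and Westbury found series of nilpotent orbits in
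$\ff_4,\fe_6,\fe_7,\fe_8$ whose invariants depend uniformly on
$a=1,2,4,8$. We give a simpler proof of their result, using no model of the
exceptional Lie algebras. The dimension formulas follow from the eigenvalues
of a single coroot. The product formulas, originally found one at a time from
tables, follow from interpolation at three points. For rational points no
tables are needed. For unipotent characters we need only a few numerical
invariants from Lusztig's classification.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
For $a=1,2,4,8$, let $\fg(a)$ be the successive terms of the chain of complex
Lie algebras $\ff_4\subset\fe_6\subset\fe_7\subset\fe_8$. Let $G_a$ be the
adjoint group and $N_a$ the number of positive roots.

A nonzero nilpotent $X\in\fe_6$ defines a {\sl series} of orbits
$\cO_a=G_aX\simeq G_a/K_a$ for $a=2,4,8$. When $X\in\ff_4$ we include $a=1$.
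Choose an $\fsl_2$-triple $(X,H,Y)$ in the first algebra of the series.
Let $\fg(a,i)$ be the $i$-eigenspace of ${\rm ad}\,H$ in $\fg(a)$. The Lie
algebra of $K_a$ is $\fh(a)\ltimes\fr(a)$, where the reductive part $\fh(a)$
is the centralizer of the triple, and the nilpotent radical $\fr(a)$ is
spanned by the highest weight vectors of positive weight \cite[\S3.4]{CM}.

As in \cite[\S2.4]{LMW}, rational points are counted by
$Z_a(q)=|G_a(\FF_q)|/|K_a^\circ(\FF_q)|$, for the split groups in large
characteristic. This is $|\cO_a(\FF_q)|$ when $K_a$ is connected.

A {\sl linear} function of $a$ may have a constant term. A {\sl uniform
expression} for three functions $f_2,f_4,f_8$ is an identity
$$f_a(q)=q^{\ell_0(a)}\prod_{j=1}^k\big(q^{\ell_j(a)}-1\big)^{c_j},
\qquad a=2,4,8,$$
where the $c_j$ are fixed integers, and the $\ell_j$ are linear with rational
values, positive for $j\ge1$. We call it {\sl integral} if these values are
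integers. Both kinds occur in \cite{LMW}.

The following theorem contains the five main assertions of
\cite[\S1.1]{LMW}, in the same order. They were stated there for $X\in\ff_4$.

\begin{theorem}
For every series $\cO_a$ the following hold.
\begin{enumerate}
\item The dimension of $\cO_a$ is linear in $a$. For $X\in\ff_4$ this is true
even if $X$ is not nilpotent.
\item The dimensions of $\fr(a)$, and of $\fg(a,i)$ for $i\ne0$, are linear in
$a$. Moreover $\fh(a)=\fc\times\fk(a)$, where $\fc$ is fixed, $\fk(8)$ is
simple, and $\fk(4),\fk(2),\fk(1)$ are the centralizers in $\fk(8)$ of
subalgebras $\fsl_2\subset\fsl_3\subset\fg_2$ independent of the series.
\item The closure of $\cO_a$ is resolved by a homogeneous vector bundle whose
rank and base dimension are linear in $a$.
\item The functions $Z_2,Z_4,Z_8$ have an integral uniform expression.
\item For $a=2,4,8$, let $D_a(q)$ be the degree of a unipotent character
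attached to $\cO_a$ by the Springer correspondence, and $1/n_a$ its leading
coefficient. Then the functions $n_aq^{-N_a}D_a(q)$ have a uniform expression.

If $X\in\ff_4$ and the characters belong to the same representation of the
component group, the expression can be taken integral, and $n_a$ is constant.
The one exception is the series $2A_2$, whose component group grows at $a=8$.
There both characters of $E_8$ give integral expressions, with $n_a=1,1,2$.
\end{enumerate}
\end{theorem}

We also recover the weighted Dynkin diagrams of each series.

\subsection{Earlier work}
In \cite{LMW} the dimension formulas are deduced from Tits' construction of
$\fg(a)$ out of normed and Jordan algebras \cite{Ti}, partly following
Vinberg. The weighted diagrams are obtained from a second construction, the
triality model. The reductive parts, assertions (4) and (5), and the five
series that miss $\ff_4$ are treated orbit by orbit from the tables of
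\cite{Ca}.

Here both constructions are replaced by Proposition \ref{branch}. Its
statement is classical. Its proof is the usual bound on highest weights for a
subalgebra of index one \cite{Dy}, also familiar from root-graded Lie algebras
\cite{BZ}, combined with the root count behind Wang's formula for the minimal
orbit \cite{Wa}. The idea of producing series as centralizers is taken from
Deligne and Gross \cite{DG}.

The largest saving is in (4) and (5). Proposition \ref{interp} shows that an
integral uniform expression amounts to two congruences and one linear
relation, so there are no formulas to guess. Proposition \ref{degrees} proves
the congruences needed in (4) for all orbits at once. We know of no earlier
source for these two propositions. The method is constructive, but it does not
single out the short formulas printed in \cite{LMW}, and we do not reproduce
the lists of data given there. Tables are used only for (5).

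\subsection{The exceptional series}
We number simple roots as in \cite{Bo}. The inclusions
$\fe_6\subset\fe_7\subset\fe_8$ come from Dynkin subdiagrams, and $\ff_4$ is
the fixed algebra of the diagram involution $\sigma$ of $\fe_6$. Each
$\fg(a)$ has only one conjugacy class of subalgebras $\ff_4$ \cite{Dy,Mi}, so
our series are those of \cite{LMW}.

The fixed part $\ft$ of the Cartan subalgebra of $\fe_6$ is a Cartan
subalgebra of $\ff_4$. Identify Cartan subalgebras with their duals, so that
the roots of $\fe_8$ have squared length $2$. The long roots of $\ff_4$ are
the roots of $\fe_6$ fixed by $\sigma$, so they are long roots of every
$\fg(a)$. Let $\theta$ be the highest root of $\ff_4$. Let $V$ be the
$26$-dimensional module of highest weight $\o_4$. Its nonzero weights are the
short roots, each with multiplicity one.

\begin{proposition}\label{branch}
As an $\ff_4$-module, $\fg(a)$ is the sum of $\ff_4$, of $a-1$ copies of $V$,
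and of a trivial module. Hence the nonzero weights of $\ft$ in $\fg(a)$ are
the long roots of $\ff_4$, with multiplicity $1$, and the short roots, with
multiplicity $a$.
\end{proposition}

\begin{proof}
Since $\theta$ is a long root of $\fg(a)$, every root other than $\pm\theta$
has product $0$ or $\pm1$ with it. So a highest weight
$\lambda=\sum\lambda_i\o_i$ of $\fg(a)/\ff_4$ satisfies
$$(\lambda,\theta)=2\lambda_1+3\lambda_2+2\lambda_3+\lambda_4\le1,$$
and is $0$ or $\o_4$. In particular the nontrivial $26$-dimensional module
$\fe_6/\ff_4$ is $V$.

The roots orthogonal to $\theta$ form a system of type $C_3,A_5,D_6,E_7$
respectively. This leaves $14,20,32,56$ roots, that is $14+6(a-1)$, having
product $1$ with $\theta$. By the cases $a=1,2$, the summand $\ff_4$ accounts
for $14$ and each copy of $V$ for $6$.
\end{proof}

\section{Nilpotent orbits}

\subsection{Dimensions and diagrams}
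For any $X\in\ff_4$, Proposition \ref{branch} gives
$$\dim G_aX={\rm rank}(X\,|\,\fg(a))
={\rm rank}(X\,|\,\ff_4)+(a-1)\,{\rm rank}(X\,|\,V).$$

Now consider a series. After conjugating the triple we may assume that $H$ is
a dominant element of $\ft$. This is clear if $X\in\ff_4$. If $X\in\fe_6$,
then $H$ is conjugate to $-H$, so its dominant conjugate is fixed by
$-w_0=\sigma$. Let $L_i$ and $S_i$ be the numbers of long and short roots of
$\ff_4$ taking the value $i$ on $H$.

\begin{proposition}\label{dims}
For $i\neq0$ we have $\dim\fg(a,i)=L_i+aS_i$. Moreover
\begin{align*}
\dim\cO_a&=(L_1+aS_1)+2\sum_{i\ge2}(L_i+aS_i),\\
\dim\fr(a)&=(L_1+L_2)+a(S_1+S_2).
\end{align*}
\end{proposition}

\begin{proof}
The first formula follows from Proposition \ref{branch}. An irreducible
$\fsl_2$-module has exactly one weight in $\{0,1\}$, and a nontrivial one has
exactly one weight in $\{1,2\}$. Counting highest weight vectors gives
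$\dim K_a=\dim\fg(a,0)+\dim\fg(a,1)$ and
$\dim\fr(a)=\dim\fg(a,1)+\dim\fg(a,2)$.
\end{proof}

This proves (1) and the first half of (2).

Let $\a_1,\a_2$ be the long simple roots of $\ff_4$, and $\theta'$ its highest
root orthogonal to $\theta$. In the coordinates of \cite{Bo} we have
$\theta=e_1+e_2$, $\theta'=e_1-e_2$, $\a_1=e_2-e_3$ and $\a_2=e_3-e_4$. The
fundamental coweights of $\ff_4$ are therefore
$$\pi_1=\theta,\quad \pi_2=2\theta-\a_1,\quad
\pi_3=3\theta-2\a_1-\a_2,\quad \pi_4=\theta+\theta'.$$

\begin{proposition}\label{diagrams}
If $H=\sum x_i\pi_i$, the weighted Dynkin diagram of $\cO_a$ is obtained by
replacing the $\pi_i$ with the following sums of fundamental weights:
$$\begin{array}{c|cccc}
&\pi_1&\pi_2&\pi_3&\pi_4\\ \hline
\fe_6&\o_2&\o_4&\o_3+\o_5&\o_1+\o_6\\
\fe_7&\o_1&\o_3&\o_4&\o_6\\
\fe_8&\o_8&\o_7&\o_6&\o_1
\end{array}$$
\end{proposition}

\begin{proof}
Choose positive roots for $\fg(a)$ making $\sum\pi_i$ dominant. By
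Proposition \ref{branch} they restrict to $\ft$ as zero or as positive roots
of $\ff_4$. Hence $H$ is dominant for $\fg(a)$.

A long root of $\ff_4$ is the restriction of no root but itself. It follows
that $\theta$ is the highest root of $\fg(a)$, that $\theta'$ is the highest
root orthogonal to it, and that $\a_1,\a_2$ remain simple. Since
$(\theta,\a_1)=1$, the weight $\theta$ is the fundamental weight at the node
$\a_1$. This is an end node, and its neighbour is $\a_2$.

A simple root is twice its fundamental weight minus those of its neighbours.
So $\pi_2$ marks the node $\a_2$, and $\pi_3$ marks the neighbours of $\a_2$
other than $\a_1$. Finally, $\pi_4$ vanishes on $\a_1$ and agrees with
$\theta'$ on the other nodes, where it gives the adjoint marking of $A_5$,
$D_6$ or $E_7$.
\end{proof}

\exam The series $A_2+A_1$ misses $\ff_4$ and has $H=\pi_1+\pi_4=3e_1+e_2$.
For $i=1,2,3,4$ we find $L_i=4,1,4,1$ and $S_i=5,4,1,0$. Thus
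$\dim\cO_a=15a+16$ and $\dim\fr(a)=9a+5$.

\subsection{Stabilizers}\label{stab}
The roots of $\fe_8$ orthogonal to $E_7$, respectively $E_6$, form a system
$A_1$, respectively $A_2$. They generate subalgebras $\fs_2\subset\fs_3$,
where $\fs_p\simeq\fsl_p$ has Cartan subalgebra $\ft_p$. For $(p,a)=(2,4)$ or
$(3,2)$, the centralizer of $\ft_p$ in $\fe_8$ is the Levi subalgebra
$\fg(a)\times\ft_p$. A sum of two orthogonal roots of $\fe_8$ is never a
root, so the centralizer of $\fs_p$ is $\fg(a)$. In the same way, that of
$\fe_6$ is $\fs_3$.

Let $\fz\supset\fs_3$ be the centralizer of $\ff_4$. It is reductive, of
dimension $248-52-7\cdot26=14$. It meets $\fe_6\times\ft_3$ in $\ft_3$, so it
has rank two, and $\fz\simeq\fg_2$. The centralizer of $\fz$ contains $\ff_4$
and is properly contained in $\fe_6$. Since $V$ is irreducible, it is $\ff_4$.

Thus $\fh(4),\fh(2)$ and, when $X\in\ff_4$, $\fh(1)$ are the centralizers in
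$\fh(8)$ of its subalgebras $\fs_2,\fs_3,\fz$. For $(p,a)$ as above, the
centralizer of $\ft_p$ in $\fh(8)$ is $\fh(a)\times\ft_p$. Adding $\ft_p$ to a
Cartan subalgebra of $\fh(a)$ therefore gives a Cartan subalgebra of $\fh(8)$,
which normalizes $\fs_p$. We conclude:

\begin{proposition}\label{pair}
For $(p,a)=(2,4)$ or $(3,2)$, the subalgebra $\fs_p\times\fh(a)$ has full rank
in $\fh(8)$. Its root system is $\Psi\cup\Psi^\perp$, where $\Psi$ is that of
$\fs_p$.
\end{proposition}

Being irreducible, the root system of $\fs_3$ lies in one simple ideal
$\fk(8)$ of $\fh(8)$. When $X\in\ff_4$, the simple algebra $\fz$ meets this
ideal, hence lies in it. Taking for $\fc$ the complementary ideal completes
the proof of (2).

\rem For $\fk(8)=\ff_4,\fe_6,\fe_7$ these centralizers give the first three
rows of the magic square \cite{DG}. For $\fso_n$ they are $\fso_{n-7}$,
$\fso_{n-6}\times\CC$, $\fso_{n-4}\times\fsl_2$, and for $\fg_2$ they are
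$0,0,\fsl_2$. For $\fsl_n$ and $a=2,4$ they are $\fgl_{n-3},\fgl_{n-2}$.
These are the patterns observed in \cite{LMW}.

\subsection{Desingularizations}
Let $Q\subset G_a$ be the parabolic subgroup with Lie algebra
$\bigoplus_{i\ge0}\fg(a,i)$, and let $\fm=\bigoplus_{i\ge2}\fg(a,i)$. As for
any nilpotent orbit, the map $G_a\times_Q\fm\to\overline{\cO_a}$ is a
resolution of singularities \cite{Pa}. The base has dimension
$\sum_{i\ge1}(L_i+aS_i)$ and the rank is $\sum_{i\ge2}(L_i+aS_i)$. This
proves (3).

\subsection{Uniform expressions}
For $P=\sum_{k\ge1}c_kt^k\in t\ZZ[t]$, put $[P]=\prod_k(q^k-1)^{c_k}$. This
rational function has order $P(1)$ at $q=1$, and degree $P'(1)$.

\begin{proposition}\label{interp}
Let $P_2,P_4,P_8\in t\ZZ[t]$. Suppose that $P_a(1)$ is constant and $P_a'(1)$
is linear in $a$. Then the $[P_a]$ have a uniform expression. They have an
integral one if and only if
\begin{equation}\tag{$*$}
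P_8\equiv P_4 \pmod{t^2-1},\qquad P_8\equiv P_2\pmod{t^3-1}.
\end{equation}
\end{proposition}

\begin{proof}
The factors $q^k-1$ are multiplicatively independent, so an integral
expression is the same as an identity $P_a=\sum_jc_jt^{\ell_j(a)}$. If
$m=\ell(4)-\ell(2)$, then $\ell(8)-\ell(4)=2m$ and $\ell(8)-\ell(2)=3m$. So
$(*)$ is necessary.

Assume $(*)$. We may subtract any triple $(t^{\ell(2)},t^{\ell(4)},t^{\ell(8)})$
with $\ell$ linear and the exponents positive integers. Use the exponents
$(k,k,k)$ to make $P_4=0$. Then use $(k,k+3,k+9)$ and $(k+9,k+6,k)$ to remove
the terms of degree $k\le3$ from $P_2$ and $P_8$. Now $t^4$ divides each $P_a$.

We interpolate $P_2,P_4,P_8$ at $u=t,t^2,t^4$ by Newton's formula:
$$F(u,t)=P_2+(u-t)A+(u-t)(u-t^2)C,$$
$$A=\frac{P_4-P_2}{t^2-t},\qquad B=\frac{P_8-P_4}{t^4-t^2},\qquad
C=\frac{B-A}{t^4-t}.$$
Since $P_4(1)=P_2(1)$ and the first congruence holds, $A,B\in t^2\ZZ[t]$. The
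linearity of $P_a'(1)$ says that $A(1)=B(1)$. The second congruence says that
$A=B$ at the primitive cube roots of unity. Hence $C\in t\ZZ[t]$, and
$F=\sum c_{mn}u^mt^n$ with integer coefficients, $m\ge0$ and $n\ge1$.
Therefore
$$P_a=F(t^{a/2},t)=\sum c_{mn}\,t^{ma/2+n}.$$

In general, the polynomials $P_a(t^6)$ satisfy $(*)$ because $P_a(1)$ is
constant. Apply the above to them and divide all exponents by $6$.
\end{proof}

\subsection{Rational points}
For a reductive Lie algebra $\fh$ of rank $r$, let $d_1,\dots,d_r$ be the
degrees of its Weyl group, the centre contributing degrees $1$. Put
$E_\fh=\sum t^{d_i}$. We use two standard facts. The longest element $w_0$ has
eigenvalues $(-1)^{d_i-1}$ \cite[Theorem 4.2]{Sp}. The exponents $d_i-1$ form
the partition dual to the distribution of the positive roots by height
\cite{Ko}, that is,
\begin{equation}\tag{$**$}
E_\fh=rt+(t-1)\sum_{\gamma>0}t^{{\rm ht}\,\gamma}.
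\end{equation}

\begin{proposition}\label{degrees}
Let $p=2$ or $3$. Let $\Psi$ be a subsystem of type $A_{p-1}$ in the root
system $\Phi$ of $\fh$, with $|\langle\gamma,\b^\vee\rangle|\le1$ for all
$\b\in\Psi$ and $\gamma\in\Phi\setminus\Psi$. Let $\fh'$ be a reductive
subalgebra of full rank with root system $\Phi'=\Psi\cup\Psi^\perp$. Then
$E_\fh\equiv E_{\fh'}\pmod{t^p-1}$.
\end{proposition}

\begin{proof}
Both sides equal $r$ at $t=1$.

Let $p=2$. Write $\Psi=\{\pm\b\}$ and choose positive roots making $\b$
dominant. The longest element for $\Phi'$ sends $\b$ to $-\b$, so it also
makes negative every positive root not orthogonal to $\b$. It is therefore
$w_0$, and the two algebras have equally many even degrees.

Let $p=3$. If $\Phi\cap\RR\Psi\neq\Psi$, this intersection is a component of
type $G_2$, and passing to $\fh'$ replaces the degrees $2,6$ by $2,3$.
Otherwise a base of $\Psi$ extends to a base of $\Phi$
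\cite[VI, \S1.7, Proposition 24]{Bo}. The Weyl group of $\Psi$ then permutes
the positive roots outside $\Phi'$. Each of them projects to a nonzero
minuscule weight of $A_2$, so the orbits are triples
$$\gamma,\quad\gamma+\b_1,\quad\gamma+\b_1+\b_2,$$
with $\b_1,\b_2$ the simple roots of $\Psi$ in some order. The heights in a
triple are consecutive, so it contributes nothing to $(**)$ at a primitive
cube root of unity.

It remains to compare the heights of $\b\in\Phi'$ in the two systems. In the
formula $2\,{\rm ht}\,\b=\sum_{\gamma>0}\langle\b,\gamma^\vee\rangle$, a
triple contributes $0$ if $\b\in\Psi$, and $3\langle\b,\gamma^\vee\rangle$ if
$\b\in\Psi^\perp$. So the two heights agree modulo $3$.
\end{proof}

\begin{proof}[Proof of (4)]
Put $P_a=E_{\fg(a)}-E_{\fh(a)}$. A split connected reductive group of
dimension $n$ has $q^n\prod(1-q^{-d_i})$ points, and a connected unipotent
group of dimension $n$ has $q^n$. Hence
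$$Z_a=q^{\dim\cO_a-P_a'(1)}\,[P_a].$$
Let $(p,a)=(2,4)$ or $(3,2)$. Apply Proposition \ref{degrees} to
$\fs_p\times\fg(a)\subset\fe_8$ and, by Proposition \ref{pair}, to
$\fs_p\times\fh(a)\subset\fh(8)$. Its hypothesis holds in both cases, because
the coroots of $\fs_p$ have eigenvalues $0,\pm1$ on $\fe_8/\fs_p$. Subtracting
the two results gives $(*)$. In particular $P_a(1)$ is constant.

By $(**)$ we have $2E_\fh'(1)=\dim\fh+r$. Thus
$$2P_a'(1)=\dim\cO_a+\dim\fr(a)+P_a(1),$$
which is linear by Proposition \ref{dims}. Proposition \ref{interp} applies.
\end{proof}

\exam The polynomial $F$ matters only modulo $(u-t)(u-t^2)(u-t^4)$. For the
minimal orbits one representative is $u^4t^4+u^5t^4+u^6t^6-ut^2-u^2t^2$, which
gives the formula of \cite{LMW}:
$$Z_a=\frac{(q^{2a+4}-1)(q^{5a/2+4}-1)(q^{3a+6}-1)}{(q^{a/2+2}-1)(q^{a+2}-1)}.$$

\subsection{Unipotent characters}
We use two general results.

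\smallskip\noindent (a) Unipotent characters fall into families, indexed by
the special nilpotent orbits. Let $d$ be the Lusztig--Spaltenstein duality. A
principal series character in the family of $\cS$ has degree
$\frac1nq^{N-\frac12\dim\cS}\prod_{k\ge2}\Phi_k^{m_k}$, where the $\Phi_k$ are
the cyclotomic polynomials. As a polynomial in $q$ this has degree
$\frac12\dim d(\cS)$. See \cite[Chapters 4, 5, 13]{Lu}.

\smallskip\noindent (b) If $\cS$ is a nilpotent orbit of a Levi subalgebra,
then $d(G\cS)$ is induced from $d(\cS)$, and induction preserves codimension
in the nilpotent cone. See \cite[Chapter III]{Spa} and
\cite[Theorems 7.1.1, 8.3.1]{CM}.

\smallskip
We also need one fact from the lists of families and Springer representations
in \cite[\S\S13.2--13.3]{Ca}. The orbits $\cO_2,\cO_4,\cO_8$ of a series share
a Bala--Carter label. In all three algebras, the characters attached to the
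series $3A_1$, $2A_2+A_1$, $A_3+A_1$, $A_5$ lie in the families of $A_2$,
$D_4(a_1)$, $D_4(a_1)$, $E_6(a_3)$ respectively. In every other series $\cO_a$
is special, and its characters lie in its own family. In short, {\sl the
special orbits $\cS_a$ indexing these families again form a series}.

\begin{proof}[Proof of (5)]
By (a) we can write
$$n_aq^{-N_a}D_a=q^{-\frac12\dim\cS_a}\,[P_a],$$
where
$$P_a(1)=0,\qquad 2P_a'(1)=\dim\cS_a-\big(2N_a-\dim d(\cS_a)\big).$$
The term in parentheses is constant by (b), and $\dim\cS_a$ is linear by (1).
Proposition \ref{interp} gives the uniform expression.

For the supplement on $X\in\ff_4$ we must check $n_a$ and $(*)$. We have
$\Phi_k=[\sum_{j|k}\mu(k/j)t^j]$, and only the divisors $k$ of the degrees
$d_i$ occur. So if $\zeta$ is a primitive cube root of unity,
$$P_a(-1)=2m_2,\qquad P_a(\zeta)=(1-\zeta)m_3+(\zeta^2-\zeta)\eta,$$
$$\eta=m_2-m_4+m_5-m_6+m_8-2m_{10}+m_{12}-m_{15}+2m_{20}-m_{24}+2m_{30}.$$
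Thus $(*)$ says that $m_2$ is the same for $E_7$ and $E_8$, and that $m_3$ and
$\eta$ are the same for $E_6$ and $E_8$. The degrees in \cite[\S13.9]{Ca}
satisfy these equalities, with the following common values.
{\small
$$\begin{array}{l|lll|cccr}
\text{series}&E_6&E_7&E_8&n_a&m_2&m_3&\eta\\ \hline
A_1&\phi_{6,25}&\phi_{7,46}&\phi_{8,91}&1&0&0&1\\
2A_1&\phi_{20,20}&\phi_{27,37}&\phi_{35,74}&1&0&0&2\\
3A_1&\phi_{15,16}&\phi_{35,31}&\phi_{84,64}&2&0&0&3\\
A_2&\phi_{30,15}&\phi_{56,30}&\phi_{112,63}&2&4&0&0\\
&\phi_{15,17}&\phi_{21,33}&\phi_{28,68}&2&0&0&0\\
A_2+2A_1&\phi_{60,11}&\phi_{189,22}&\phi_{560,47}&1&0&0&2\\
A_3&\phi_{81,10}&\phi_{210,21}&\phi_{567,46}&1&0&3&-1\\
2A_2&\phi_{24,12}&\phi_{168,21}&\phi_{700,42},\ \phi_{300,44}&1,1,2&0&0&0\\
2A_2+A_1&\phi_{10,9}&\phi_{70,18}&\phi_{448,39}&3&0&0&1\\
A_3+A_1&\phi_{60,8}&\phi_{280,17}&\phi_{1344,38}&2&4&0&1\\
D_4(a_1)&\phi_{80,7}&\phi_{315,16}&\phi_{1400,37}&6&0&0&7\\
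&\phi_{90,8}&\phi_{280,18}&\phi_{1008,39}&3&0&3&1\\
&\phi_{20,10}&\phi_{35,22}&\phi_{56,49}&6&0&0&-2\\
D_4&\phi_{24,6}&\phi_{105,15}&\phi_{525,36}&1&0&0&0\\
A_5&\phi_{15,4}&\phi_{216,9}&\phi_{3200,22}&2&4&0&3\\
E_6(a_3)&\phi_{30,3}&\phi_{405,8}&\phi_{5600,21}&2&0&0&0\\
&\phi_{15,5}&\phi_{189,10}&\phi_{2400,23}&2&0&0&0\\
D_5&\phi_{20,2}&\phi_{189,7}&\phi_{2100,20}&1&0&0&2\\
E_6&\phi_{1,0}&\phi_{21,3}&\phi_{525,12}&1&0&0&0
\end{array}$$}
This completes the proof of the theorem.
\end{proof}

\rem In the five series that miss $\ff_4$ one has $n_a=1,2,2$, and fractional
exponents cannot always be avoided. For $A_2+A_1$ with the trivial local
system, $m_2=4$ for the character $\phi_{120,25}$ of $E_7$, while $m_2=0$ for
the character $\phi_{210,52}$ of $E_8$. By Proposition \ref{interp} there is
no integral expression. This accounts for the exponents involving $a/4$ in the
degree formulas of \cite[\S2.6]{LMW} for this series.

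\section{The other rows of the magic square}

Each of the other rows consists of the centralizers $\fb(a)$ in $\fg(a)$ of a
fixed subalgebra $\fs\subset\ff_4$, of type $\fsl_2$, $\fsl_3$ or $\fg_2$
\cite{DG}. Take $\fs$-invariants in Proposition \ref{branch}. As a
$\fb(1)$-module, $\fb(a)$ is then the sum of $\fb(1)$, of $a-1$ copies of
$V^\fs$, and of a trivial module. So the rank of an element of $\fb(1)$ on
$\fb(a)$, and the multiplicities of its nonzero eigenvalues, are linear in
$a$. The dimension statements in (1), (2) and (3) follow as before, for every
series starting in $\fb(1)$.

\end{document}
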